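\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\dist}{\mathrm{dist}}

\title{Fixed point indices of planar maps through high iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hern\'andez--Corbato and Ruiz del Portal: if a fixed point $p$ of a
continuous planar map $f$ is isolated as an invariant set and is not a sink or a source, then $1 - i(f^n, p)$
counts the fixed points of the $n$-th iterate of a self-map of a non--empty finite set. The proof needs no
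isolating blocks, no Conley index and no computation of homology groups. For a high iterate of $f$ the formula
is obtained by cutting a round disk, and a congruence modulo a large prime carries it back to $f$.
\end{abstract}

\maketitle

\section{Introduction}

An isolated fixed point $p$ of a continuous map $f$ carries an integer $i(f,p)$, its fixed point index, and
the Lefschetz Theorem prescribes the sum of these integers. To extract periodic orbits from that theorem one
has to know how $i(f^n,p)$ may depend on $n$. In general the congruences of Dold \cite{dold} are the only
constraint, even in the plane and even if $p$ is the only periodic point \cite{nonaccumulated}. The sequence
$\{i(f^n,p)\}_{n \ge 1}$ is periodic for $C^1$ maps, by a theorem of Shub and Sullivan \cite{shubsullivan}.
Without smoothness, rigidity can come from assuming that $\{p\}$ is isolated as an invariant set. Under this
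assumption the indices of planar homeomorphisms were computed by Le Calvez and Yoccoz \cite{lecalvezyoccoz}
and by Ruiz del Portal and Salazar \cite{rportalsalazar}, see also Franks \cite{franks}.

This note is concerned with the corresponding result for arbitrary continuous maps, the main theorem of
\cite{source}. The terms are defined in Section \ref{sec:definitions}.

\begin{theorem}[Hern\'andez--Corbato and Ruiz del Portal]\label{thm:formula}
Suppose that $f : U \to \R^2$ is continuous, where $U \subset \R^2$ is open, and that the fixed point $p$ is
isolated as an invariant set. Unless $p$ is a sink or a source, there are a finite non--empty set $F$ of
positive integers and integers $a_k \ge 1$, $k \in F$, such that
$$\{i(f^n, p)\}_{n \ge 1} = \sigma^1 - \sum_{k \in F} a_k \sigma^k.$$
\end{theorem}

All these sequences do occur \cite[Section 4]{source}. The theorem sharpens the following statement, which
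Graff, Nowak--Przygodzki and Ruiz del Portal \cite{graffpaco} had proved with Conley index and Nielsen theory.

\begin{corollary}
For $f$ and $p$ as above, with $p$ not a sink or a source, $i(f^n,p)$ is a periodic function of $n$ which
never exceeds $1$.
\end{corollary}

The proof in \cite{source} works in an isolating block, which may have holes. To control them it builds an
infinite nested sequence of blocks, selects one by a stabilization argument, passes to a quotient and shows,
with the help of Alexander duality, that the induced map is nilpotent on the first homology group. A later and
far more general approach, due to Hern\'andez--Corbato, Ruiz del Portal and S\'anchez--Gabites \cite{series}
and extending \cite{gt}, describes the first cohomological Conley index in any dimension. It rests on the
\v{C}ech cohomology of the unstable manifold and on the summation of power series in cohomology.

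We avoid the holes by not working with $f$ itself. Every high iterate $f^n$ sends the local stable set into
the interior of one fixed round disk. We cut this disk along a level set of a function that measures escape,
keep $f^n$ on the piece containing $p$, and redefine it on the remaining pieces by Tietze's theorem. The
Lefschetz Theorem then gives the formula for $f^n$. Comparing the formulas for two values of $n$ shows that
the indices are bounded, and so $f$ and $f^q$ have the same index sequence for every large prime $q$.

Several ingredients are borrowed. Turning the exits of a neighborhood into attractors and counting with the
Lefschetz Theorem is the scheme of \cite{franks, rportalsalazar, source}, and the use of non--surjectivity in
Step III is taken from \cite{source}. Lyapunov functions such as (\ref{eq:escape}) are standard in Conley
theory, compare \cite{robbinsalamon}. Passing from a large prime iterate to the map is a classical device of
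asymptotic fixed point theory \cite{zk, steinlein, beerbarrel}. What appears to be new is that this device
applies here and removes the need for isolating blocks.

\section{Definitions and basic tools}\label{sec:definitions}

\subsection{Planar topology}

Interiors and boundaries are taken in $S^2 = \R^2 \cup \{\infty\}$. A \emph{Jordan domain} is the closure of
one of the two sides of a Jordan curve in $S^2$. By the Schoenflies Theorem it is a closed topological disk,
and its interior is homeomorphic to $\R^2$. A \emph{round disk} is a closed Euclidean disk centered at $p$.

\begin{lemma}\label{lem:cut}
Let $D$ be a round disk, $u : D \to \R$ a continuous function with $u(p) = 0$, and $\varepsilon > 0$. There are
a compact neighborhood $W \subset D$ of $p$ and a finite, possibly empty, family $\{H_j\}_{j \in J}$ of pairwise
disjoint Jordan domains such that:
\begin{enumerate}
\item[$(i)$] $M = W \cup \bigcup_j H_j$ is either $D$ or $S^2$;
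\item[$(ii)$] each $\gamma_j = W \cap H_j$ is a non--empty connected subset of $\partial H_j$;
\item[$(iii)$] $u < \varepsilon$ on $W$, and $u > \varepsilon/2$ on each $\gamma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a polynomial $v$ with $|v - u| < \varepsilon/8$ on $D$ and, by Sard's theorem, a regular value
$c \in (5\varepsilon/8, 7\varepsilon/8)$ of both $v$ and $v_{|\partial D}$. Let $W$ be the component of $p$ in
the compact surface $D \cap \{v \le c\}$. Its boundary relative to $D$ is $W \cap \{v = c\}$. This set has
finitely many components $\gamma_j$, each a smooth Jordan curve in $\inte(D)$ or a smooth arc meeting
$\partial D$ exactly at its two ends. The choice of $c$ gives $(iii)$.

Each $\gamma_j$ cuts $D$ into two sides, and the connected set $W \setminus \gamma_j$ lies in one of them. Let
$H_j$ be the closure of the other one, so that $W \cap H_j = \gamma_j$. For $l \neq j$ the connected set $H_l$
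misses $\gamma_j$ and meets $W$, so it is disjoint from $H_j$. The set $W \cup \bigcup_j H_j$ is closed and open
in $D$, hence equal to $D$. Every $H_j$ is a Jordan domain, except when $\gamma_j$ is a Jordan curve surrounding
$p$. Such an $H_j$ contains $\partial D$, so there is at most one. We make it a Jordan domain by adding
$S^2 \setminus D$ to it, and then $M = S^2$.
\end{proof}

\subsection{Fixed point index}

We write $i(g, V)$ for the index of a map $g$ in an open set $V$ in which its fixed points form a compact set.
Besides the fact that the index is local and additive, we need two classical theorems; both are treated in
\cite{marzantowicz}. The first is the simplest case of the Lefschetz Theorem.

\begin{itemize}
\item[(L)] If $g$ maps a Jordan domain $M$ into its interior, or if $M = S^2$ and $g : M \to M$ is not onto
(hence null--homotopic), then $i(g, \inte(M)) = 1$.
\end{itemize}

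The second holds for every continuous map $f$ defined near a point $p \in \R^d$ which is an isolated fixed point
of each iterate \cite{dold}. It goes back to \cite{zk, steinlein}.

\begin{itemize}
\item[(D)] $i(f^{qk}, p) \equiv i(f^k, p) \pmod q$ for every prime $q$ and every $k \ge 1$.
\end{itemize}

The $n$-th term of the sequence $\sigma^k$ is $k$ if $k$ divides $n$, and $0$ otherwise. Thus, if a self-map
$\varphi$ of a finite set has $a_k$ cycles of length $k$, then
\begin{equation}\label{eq:cycles}
\{\#\Fix(\varphi^n)\}_{n \ge 1} = \sum_{k \ge 1} a_k \sigma^k.
\end{equation}

\subsection{Isolation, sinks and sources}

We use the definitions of \cite{source}.

\begin{definition}
A compact neighborhood $N \subset U$ of the fixed point $p$ is \emph{isolating} if the only sequence
$\{x_k\}_{k \in \mathbb{Z}}$ in $N$ with $f(x_k) = x_{k+1}$ for all $k$ is the constant sequence $p$. If there is
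such an $N$, then $p$ is \emph{isolated as an invariant set}. It is a \emph{sink} if $N$ can be chosen with
$f(N) \subset N$. It is a \emph{source} if $N$ can be chosen so that $f(\partial N) \cap \inte(N) = \emptyset$ and
no point of $N \setminus \{p\}$ has its whole forward orbit in $N$.
\end{definition}

From now on $B$ is a fixed isolating round disk. Composing $f_{|B}$ with the radial retraction $\R^2 \to B$, we
regard $f$ as a bounded continuous map of $\R^2$. This does not alter $f_{|B}$ or the indices at $p$. The
\emph{stable set}
$$\Lambda^+ = \{x : f^k(x) \in B \text{ for all } k \ge 0\}$$
is compact, and $f(\Lambda^+) \subset \Lambda^+$. The \emph{escape function} of a round disk $E \subset B$ is
\begin{equation}\label{eq:escape}
u_E(x) = \sum_{k \ge 0} 2^{-k}\, \dist(f^k(x), E).
\end{equation}
It is continuous because $f$ is bounded, it vanishes exactly at the points whose forward orbit lies in $E$, and
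\begin{equation}\label{eq:double}
u_E(f(x)) = 2\,u_E(x) \quad \text{for } x \in E.
\end{equation}

\begin{lemma}\label{lem:stable}
The stable set has the following properties.
\begin{enumerate}
\item[$(a)$] Each neighborhood of $p$ contains $f^n(\Lambda^+)$ for all large $n$.
\item[$(b)$] If $\Lambda^+$ is a neighborhood of $p$, then $p$ is a sink.
\item[$(c)$] If $p$ is an isolated point of $\Lambda^+$, then $p$ is a source.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The compact sets $f^n(\Lambda^+)$ decrease, so their intersection $X$ satisfies $f(X) = X$. As $B$ is
isolating, $X = \{p\}$.

$(b)$ Take $N = \Lambda^+$.

$(c)$ Take a round disk $E \subset B$ with $E \cap \Lambda^+ = \{p\}$, so that $u_E$ vanishes only at $p$. For
$0 < c < \min_{\partial E} u_E$, the set $N = E \cap \{u_E \le c\}$ is a compact neighborhood of $p$ which every
other point eventually leaves. On $\partial N$ we have $u_E = c$, so $f(\partial N) \cap N = \emptyset$ by
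(\ref{eq:double}).

In both cases $N \subset B$, so $N$ is isolating and serves for the original map as well.
\end{proof}

\section{Proof of Theorem \ref{thm:formula}: From high iterates back to the map}

Assume that $p$ is not a sink or a source. In Step I we cut a round disk into pieces adapted to a high
iterate $h$ of $f$. In Step II we extend $h$ from the central piece to a self-map of the disk or the sphere,
whose fixed points are counted in Step III. This proves the theorem for $h$, and Step IV deduces it for $f$.

\medskip
\emph{Step I: A round disk for all high iterates.}

By Lemma \ref{lem:stable}$(a)$ there is $m \ge 0$ with $f^k(\Lambda^+) \subset \inte(B)$ for $k > m$. Choose a
round disk $D$ so small that $f^k(D) \subset \inte(B)$ for $0 \le k \le m$. The forward orbit of
$\Lambda^+ \cap D$ then lies in $\inte(B)$. By the same lemma there is $n_0 \ge 1$ with
$f^n(\Lambda^+) \subset \inte(D)$ for all $n \ge n_0$.

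Fix $n \ge n_0$ and put $h = f^n$, $u = u_B$. The conditions
\begin{equation}\label{eq:inside}
x, f(x), \ldots, f^{n-1}(x) \in \inte(B), \qquad h(x) \in \inte(D)
\end{equation}
are open in $x$, and they hold on $\Lambda^+ \cap D$, which is the zero set of $u_{|D}$. By compactness there is
$\varepsilon > 0$ such that they hold at every $x \in D$ with $u(x) < \varepsilon$. Let $W$, $M$, $J$, $H_j$ and
$\gamma_j$ be given by Lemma \ref{lem:cut}. Then (\ref{eq:inside}) holds on $W$. In particular, inserting the
intermediate iterates,
\begin{itemize}
\item[$(*)$] a forward, backward or periodic $h$-orbit in $W$ is part of an $f$-orbit of the same kind in $B$.
\end{itemize}

The set $J$ is not empty. Otherwise $W = D$ and $h(W) \subset W$, so $D \subset \Lambda^+$ by $(*)$, and $p$ would
be a sink by Lemma \ref{lem:stable}$(b)$.

\medskip
\emph{Step II: Definition of $\varphi : J \to J$ and $g : M \to M$.}

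If $x \in \gamma_j$, then (\ref{eq:double}) and (\ref{eq:inside}) give $u(h(x)) = 2^n u(x) > \varepsilon$, so
$h(x) \notin W$. Hence the connected set $h(\gamma_j)$ lies in one component of the open set
$\inte(D) \setminus W$. That component is covered by the finitely many disjoint closed sets $H_l$, so it lies in
one of them and, being open, in its interior. This defines a map $\varphi : J \to J$ with
$$h(\gamma_j) \subset \inte(H_{\varphi(j)}).$$
Since $\inte(H_{\varphi(j)})$ is homeomorphic to $\R^2$, Tietze's theorem extends $h_{|\gamma_j}$ to a continuous
map $H_j \to \inte(H_{\varphi(j)})$. Gluing these extensions to $h_{|W}$, we get a continuous map
$g : M \to \inte(M)$ such that
$$g = h \ \text{ on } W, \qquad g(H_j) \subset \inte(H_{\varphi(j)}) \ \text{ for every } j \in J.$$

\medskip
\emph{Step III: Counting the fixed points of $g^k$.}

The map $g$ is not onto. Indeed, no $g(H_j)$ meets $W$, so surjectivity would force $W \subset h(W)$. By $(*)$,
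every point of $W$ would have a backward $f$-orbit in $B$. Since $B$ is isolating, this would give
$\Lambda^+ \cap W = \{p\}$, and $p$ would be a source by Lemma \ref{lem:stable}$(c)$. Therefore (L) yields
$i(g^k, \inte(M)) = 1$ for every $k \ge 1$, whether $M$ is $D$ or $S^2$.

A periodic orbit of $g$ which meets $\bigcup_j H_j$ is contained in $\bigcup_j \inte(H_j)$. Any other one is a
periodic $h$-orbit in $W$, so by $(*)$ it is $\{p\}$. If $\varphi^k(j) \neq j$, then $g^k$ has no fixed point in
$H_j$. If $\varphi^k(j) = j$, then $i(g^k, \inte(H_j)) = 1$ by (L). As $g^k = f^{nk}$ near $p$, additivity gives
$$1 = i(f^{nk}, p) + \#\Fix(\varphi^k).$$

\medskip
\emph{Step IV: Return to $f$.}

Write $I_k = i(f^k, p)$. For each $n \ge n_0$ we have found a finite non--empty set $J_n$ and a map
$\varphi_n : J_n \to J_n$ with
\begin{equation}\label{eq:high}
I_{nk} = 1 - \#\Fix(\varphi_n^k) \quad \text{for all } k \ge 1.
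\end{equation}
Computing $I_{n n_0}$ in two ways, we get for every $n \ge n_0$
$$0 \le 1 - I_n = \#\Fix(\varphi_n) \le \#\Fix(\varphi_n^{n_0}) = \#\Fix(\varphi_{n_0}^{n}) \le \# J_{n_0}.$$
So there is $C$ with $|I_k| \le C$ for all $k \ge 1$. Take a prime $q > \max(2C, n_0)$. For every $k \ge 1$, the
difference $I_{qk} - I_k$ is a multiple of $q$, by (D), and its absolute value is less than $q$. Hence it
vanishes, and (\ref{eq:high}) becomes
$$i(f^k, p) = 1 - \#\Fix(\varphi_q^k) \quad \text{for all } k \ge 1.$$
Let $a_k$ be the number of cycles of length $k$ of $\varphi_q$ and $F = \{k : a_k \ge 1\}$. Since $J_q$ is finite
and non--empty, so is $F$. The theorem now follows from (\ref{eq:cycles}). \qed

\begin{remark}
The high iterate is needed for one inclusion only, $h(W) \subset \inte(D)$. The set $W$ may well have holes, but
$D$ has none, so each piece of $D \setminus W$ is attached to $W$ along a single curve. This takes the place of
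the stabilization argument of \cite{source}. The same pieces complete $W$ to a disk or a sphere, which leaves no
first homology group to study.
\end{remark}

\end{document}
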